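\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{On the transcendence of the prime counting function\\ modulo large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of integers $u_p$, indexed by the primes, is called transcendental if there is no nonzero integer polynomial $f$ such that $p$ divides $f(u_p)$ for all large $p$. Matsusaka and Seki conjectured that the prime counting function $\pi(p)$ is transcendental. We prove this conjecture and show that, if $f$ has degree $d\geq1$, then only $O(X^{1-1/(4d)})$ primes $p\leq X$ divide $f(\pi(p))$. More generally, outside a set of primes of this size, a sequence of nearly linear total variation can solve a polynomial congruence only by reducing to a rational root. We also prove that $\pi(p)$, $\fl{\log p}$ and the sequences $\fl{p^\alpha}$ with $0<\alpha<1$ are algebraically independent.
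\end{abstract}

\section{Introduction}

Many arithmetic quantities come as one residue modulo each prime. Their natural home is the $\QQ$-algebra
\[
\cA=\Bigl(\prod_p\ZZ/p\ZZ\Bigr)\Big/\Bigl(\bigoplus_p\ZZ/p\ZZ\Bigr),
\]
which goes back to Ax~\cite{Ax} and in which Kaneko and Zagier~\cite{KZ} define finite multiple zeta values. As with real numbers, it is usually hard to decide whether a given element of $\cA$ satisfies a polynomial equation. For instance, the Fermat quotient $(2^{p-1}-1)/p$ and the Bernoulli number $B_{p-3}$ were only very recently shown to be nonzero in $\cA$; see~\cite{Bachmann}.

The ring $\cA$ has zero divisors, and so it contains many irrational solutions of polynomial equations. An example is provided by
\[
(x^2+x+1)(x^3-2).
\]
This polynomial has no rational root. It nevertheless has a root modulo every prime $p>3$, which comes from the first factor if $p\equiv1\pmod3$ and from the second if $p\equiv2\pmod3$.

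\begin{definition}
A sequence of integers $u=(u_p)$, indexed by the primes, is \emph{algebraic} if there is a nonzero $f\in\ZZ[x]$ such that
\begin{equation}\label{eq:cong}
f(u_p)\equiv0\pmod p
\end{equation}
for all but finitely many $p$. Otherwise, $u$ is \emph{transcendental}.
\end{definition}

This property is often called naive transcendence. It is stronger than not being a finite algebraic number in the sense of Rosen~\cite{Rosen}. Transcendence in $\cA$ has been studied by Anzawa and Funakura~\cite{AF}, Luca and Zudilin~\cite{LZ1,LZ2}, Matsusaka and Seki~\cite{MS}, and Mihara~\cite{Mihara}. One general criterion, extracted in~\cite[Section~2]{MS} from~\cite{LZ2}, shows that $u$ is transcendental whenever $u_p\to\infty$ and $u_p=O(p^\theta)$ for some $\theta<1$. The point is that the numbers $f(u_p)$ with $p\leq X$ then take too few values to account for all primes up to $X$.

The number $\pi(p)$ of primes up to $p$ is just beyond the reach of that count, since it takes a new value at every prime. This led Matsusaka and Seki to the following conjecture.

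\begin{conjecture}[{\cite[Section~6]{MS}}]\label{conj:MS}
The sequence $\pi(p)$ is transcendental. That is, there is no nonzero $f\in\ZZ[x]$ such that the $n$-th prime divides $f(n)$ for all large $n$.
\end{conjecture}

They proved that $\pi(p)$ is not a finite algebraic number. They also observed that Conjecture~\ref{conj:MS} would follow if every polynomial took infinitely many very smooth values, as quadratic polynomials do~\cite{BFMW}, and they obtained a partial result from the equidistribution of roots of quadratic congruences to prime moduli~\cite{DFI,Toth}. To our knowledge, neither input is available for general polynomials. We prove the conjecture without them, in the following quantitative form.

\begin{proposition}\label{prop:pi}
Let $f\in\ZZ[x]$ have degree $d\geq1$. The number of primes $p\leq X$ that divide $f(\pi(p))$ is $O(X^{1-1/(4d)})$. In particular, Conjecture~\ref{conj:MS} is true.
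\end{proposition}

What matters about $\pi(p)$ is that it changes little from one prime to the next. Writing $p_n$ for the $n$-th prime, we define the \emph{variation} of $u$ by
\[
V_u(X)=|u_2|+\sum_{p_{n+1}\leq X}|u_{p_{n+1}}-u_{p_n}|,
\]
and we call $u$ \emph{slow} if $V_u(X)=O(X^{1+\varepsilon})$ for every $\varepsilon>0$. A slow sequence can be algebraic: the sequence $(p+1)/2$ represents the rational number $1/2$. Our main result says that rational numbers explain nearly all solutions of~\eqref{eq:cong}.

\begin{theorem}\label{thm:main}
Let $u$ be slow and let $f\in\ZZ[x]$ have degree $d\geq1$. For all but $O(X^{1-1/(4d)})$ primes $p\leq X$, the congruence~\eqref{eq:cong} holds if and only if $u_p$ is congruent modulo $p$ to a rational root of $f$.
\end{theorem}

The proof compares the congruences~\eqref{eq:cong} at neighbouring primes. Each of them gives an integer point $(u_p,\,p,\,f(u_p)/p)$ on the surface $f(x)=yz$. For a slow sequence these points come in tight clusters, to which we apply the determinant method of Bombieri and Pila~\cite{BP}.

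Matsusaka and Seki also discuss algebraic independence in $\cA$, and point out that it is difficult to establish for naturally defined elements~\cite{MS}. Our estimates are uniform enough in $f$ to give the following.

\begin{theorem}\label{thm:indep}
Let $0<\alpha_1<\dots<\alpha_r<1$, and let $F$ be a nonzero polynomial in $r+2$ variables with integer coefficients. Then the primes $p$ that divide
\[
F\bigl(\pi(p),\fl{\log p},\fl{p^{\alpha_1}},\dots,\fl{p^{\alpha_r}}\bigr)
\]
have density zero. In particular, these $r+2$ elements of $\cA$ are algebraically independent over $\QQ$.
\end{theorem}

The method says nothing about sequences that fluctuate widely between consecutive primes. We leave open two questions of this kind.

\begin{question}\label{q:small}
Is every integer sequence with $|u_p|\to\infty$ and $u_p=o(p)$ transcendental?
\end{question}

\begin{question}
Is $\pi(p)$ algebraically independent of the Frobenius trace $a_p(E)$ of an elliptic curve $E$ over $\QQ$?
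\end{question}

\medskip

We proceed as follows. Section~\ref{sec:slow} collects basic facts on slow sequences and recalls the theorem of Bombieri and Pila. In Section~\ref{sec:box}, we show that the solutions of $y\mid f(x)$ in a small box lie on a curve of bounded degree. Section~\ref{sec:main} combines these to prove Theorem~\ref{thm:main} and Proposition~\ref{prop:pi}. As a brief application, Section~\ref{sec:beatty} determines when $\fl{\alpha p}$ is algebraic. Theorem~\ref{thm:indep} is proved in Section~\ref{sec:indep}.

\medskip

The letters $p$ and $q$ always stand for primes, and densities are taken relative to the set of all primes. For $\xi\in\QQ$, the notation $u_p\equiv\xi\pmod p$ includes the requirement that $p$ not divide the denominator of $\xi$. Unless stated otherwise, implied constants may depend on the fixed sequences, polynomials and exponents under discussion.

\section{Slow sequences}\label{sec:slow}

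We have $|u_p|\leq V_u(p)$, so a slow sequence satisfies $u_p=O(p^{1+\varepsilon})$ for every $\varepsilon>0$. Sums and differences of slow sequences are slow.

\begin{example}\label{ex:slow}
A monotone sequence with $u_p=O(p)$ is slow, because the sum defining $V_u$ telescopes. So is $u_p=\sum_{n\leq p}a(n)$ whenever the $a(n)$ are integers with $a(n)=O(n^\varepsilon)$ for every $\varepsilon>0$. Both descriptions cover $\pi(p)$.
\end{example}

The variation controls the number of small boxes needed to cover the graph of $u$. By a \emph{block} we mean a nonempty finite set of consecutive primes.

\begin{lemma}\label{lem:blocks}
Let $X,H\geq1$. The primes in $(X,2X]$ can be partitioned into at most $1+(X+V_u(2X))/H$ blocks such that
\[
0\leq p-q\leq H\quad\text{and}\quad |u_p-u_q|\leq H
\]
whenever $p$ lies in the block with least element $q$.
\end{lemma}

\begin{proof}
Run through the primes in increasing order, and open a new block as soon as one of the two inequalities fails. If $q<q'$ are the least elements of successive blocks, then $(q'-q)+|u_{q'}-u_q|>H$. The sum of the left-hand sides is at most $X+V_u(2X)$.
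\end{proof}

Inside each box, we will count points using the following theorem~\cite{BP}. It is essential that the bound does not depend on the coefficients of the curve.

\begin{theorem}[Bombieri and Pila, 1989]\label{thm:BP}
Let $G\in\QQ[s,t]$ be absolutely irreducible of degree $e\geq2$, and let $\varepsilon>0$ and $H\geq1$. Then $G$ has $O(H^{1/e+\varepsilon})$ integer zeros with $|s|,|t|\leq H$. The implied constant depends only on $e$ and $\varepsilon$.
\end{theorem}

\begin{lemma}\label{lem:curve}
Let $G\in\QQ[s,t]$ be nonzero of degree at most $D$, and let $\varepsilon>0$ and $H\geq1$. There is a set of at most $D$ lines containing all but $O(H^{1/2+\varepsilon})$ of the integer zeros of $G$ with $|s|,|t|\leq H$. The implied constant depends only on $D$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Factor $G$ into irreducibles over $\QQ$. The linear factors give the lines, and Theorem~\ref{thm:BP} applies to the other absolutely irreducible factors. Any remaining factor splits over $\overline{\QQ}$ into at least two distinct conjugate factors. A rational zero of one of these is a zero of all of them, so there are at most $D^2$ such zeros by B\'ezout's theorem.
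\end{proof}

\section{Divisors of polynomial values in a small box}\label{sec:box}

Our aim in this section is to place the solutions of $(Y+t)\mid g(s)$, with $s$ and $t$ small compared to $Y$, on a single curve. We use the determinant method of~\cite{BP} for analytic functions of two variables; see Heath-Brown~\cite{HB} for a related use on small patches of a surface. The following estimate for interpolation determinants is standard, and we include its proof.

Let $\nu(M)$ be the smallest possible sum of the degrees of $M$ distinct monomials in two variables. Since there are $k+1$ monomials of degree $k$,
\begin{equation}\label{eq:nu}
\nu(M)=\tfrac13(2M)^{3/2}+O(M).
\end{equation}

\begin{lemma}\label{lem:schwarz}
Let $0<H\leq R$. For $1\leq i\leq M$, let $\varphi_i$ be holomorphic in a neighbourhood of the bidisc $|s|,|t|\leq R$, with $|\varphi_i|\leq K_i$ on the bidisc. If $|s_j|,|t_j|\leq H$ for $1\leq j\leq M$, then
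\[
\bigl|\det\bigl(\varphi_i(s_j,t_j)\bigr)\bigr|\leq M!\,K_1\cdots K_M\,(H/R)^{\nu(M)}.
\]
\end{lemma}

\begin{proof}
The function $\Delta(\lambda)=\det(\varphi_i(\lambda s_j,\lambda t_j))$ is holomorphic for $|\lambda|\leq R/H$, where it is bounded by $M!\,K_1\cdots K_M$. Expand each $\varphi_i$ as a power series. By multilinearity, $\Delta(\lambda)$ is a sum of constant multiples of
\[
\lambda^{\deg\mu_1+\dots+\deg\mu_M}\det\bigl(\mu_i(s_j,t_j)\bigr),
\]
where the $\mu_i$ are monomials. Such a term vanishes unless the $\mu_i$ are distinct. Hence $\Delta$ vanishes to order at least $\nu(M)$ at $0$, and Schwarz's lemma gives the stated bound for $\Delta(1)$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $d\geq0$ be an integer, and let $B$ and $\eta$ be real numbers with
\begin{equation}\label{eq:eta}
B>1,\qquad 0<\eta<1-\sqrt{1-1/B}.
\end{equation}
There are constants $D$ and $Y_0$, depending only on $d$, $B$ and $\eta$, with the following property. Let $Y\geq Y_0$ be an integer, and let $g\in\ZZ[s]$ be a nonzero polynomial of degree at most $d$ such that
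\begin{equation}\label{eq:gbound}
|g(s)|\leq Y^B\quad\text{for all complex $s$ with $|s|\leq Y$}.
\end{equation}
Then some nonzero $G\in\QQ[s,t]$ of degree at most $D$ vanishes on
\[
T=\bigl\{(s,t)\in\ZZ^2:\ |s|,|t|\leq Y^\eta,\ \ (Y+t)\mid g(s)\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $z=g(s)/(Y+t)$, and assign weight $1$ to $s$ and $t$ and weight $B-1$ to $z$. For a parameter $W$, let $\varphi_1,\dots,\varphi_M$ be the functions
\[
s^at^b\quad(a,b\geq0)\qquad\text{and}\qquad s^az^c\quad(a\geq0,\ c\geq1)
\]
of weight at most $W$. Denote their weights by $w_1,\dots,w_M$. All of these functions take integer values on $T$.

They are also linearly independent as rational functions. To see this, write a linear combination as a Laurent polynomial in $y=Y+t$ with coefficients in $\QQ[s]$. The functions of the first kind contribute only nonnegative powers of $y$. The coefficient of $y^{-c}$ is $g(s)^c\sum_a\gamma_{a,c}s^a$, where $\gamma_{a,c}$ is the coefficient of $s^az^c$. As $g\neq0$, the combination vanishes only if all of its coefficients do.

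Let $\kappa=\sqrt{B/(B-1)}$. For $0\leq w\leq W$, the number of $i$ with $w_i\leq w$ is
\[
\frac{w^2}{2}+\frac{w^2}{2(B-1)}+O(w+1)=\frac{\kappa^2w^2}{2}+O(w+1).
\]
In particular, $M=\kappa^2W^2/2+O(W)$. Partial summation and~\eqref{eq:nu} yield
\[
\sum_{i=1}^Mw_i=\frac{\kappa^2W^3}{3}+O(W^2),\qquad
\nu(M)=\frac{\kappa^3W^3}{3}+O(W^2).
\]
By~\eqref{eq:eta}, we have $(1-\eta)\kappa>1$. We can therefore fix $W$, depending only on $B$ and $\eta$, so that
\[
E=\sum_{i=1}^Mw_i-(1-\eta)\nu(M)<0.
\]

On the bidisc $|s|,|t|\leq Y/2$, assumption~\eqref{eq:gbound} gives $|z|\leq2Y^{B-1}$, and thus $|\varphi_i|\leq2^{W/(B-1)}Y^{w_i}$. For large $Y$, we apply Lemma~\ref{lem:schwarz} with $R=Y/2$ and $H=Y^\eta$. For any $M$ points of $T$, it shows that
\[
\det\bigl(\varphi_i(s_j,t_j)\bigr)=O(Y^E),
\]
with a constant depending only on $B$ and $\eta$. This determinant is an integer, so it is zero once $Y$ is large enough.

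The integer matrix of values of the $\varphi_i$ on $T$ thus has rank less than $M$; this is also true if $T$ has fewer than $M$ points. Hence a nontrivial rational linear combination $\varphi$ of the $\varphi_i$ vanishes on $T$. Put $C=\fl{W/(B-1)}$. Then $G=(Y+t)^C\varphi$ is a nonzero polynomial of degree at most $W+(d+1)C$ that vanishes on $T$.
\end{proof}

Together with Lemma~\ref{lem:curve}, this gives the statement used in the rest of the paper.

\begin{corollary}\label{cor:box}
In the situation of Lemma~\ref{lem:box}, there is a set of at most $D$ lines containing all but $O(Y^{\eta/2+\varepsilon})$ points of $T$, for any $\varepsilon>0$. The implied constant depends only on $d$, $B$, $\eta$ and $\varepsilon$.
\end{corollary}

\begin{example}
The lines cannot be omitted. Let $f(x)=2x-1$, let $Y$ be odd, and put $g(s)=f((Y+1)/2+s)=Y+2s$. Then $T$ contains all integer points of the box on the line $t=2s$. This line is the graph of the sequence $(p+1)/2$ from the introduction, translated to the origin.
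\end{example}

\section{Slow sequences that are algebraic}\label{sec:main}

We now prove Theorem~\ref{thm:main}. The remaining step is to show that a line can carry many solutions of~\eqref{eq:cong} only if it comes from a rational root of $f$, as in the last example.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u_p$ is congruent to a rational root of $f$, then~\eqref{eq:cong} holds. Call $p$ \emph{exceptional} if~\eqref{eq:cong} holds but $u_p$ is not congruent to a rational root of $f$. By summing over dyadic intervals, it is enough to show that $(X,2X]$ contains $O(X^{1-1/(4d)})$ exceptional primes for large $X$.

Since $\sqrt{1-1/d}<1-1/(2d)$, we can choose $B>d$ and $\eta$ with
\[
\frac1{2d}<\eta<1-\sqrt{1-1/B}.
\]
Let $\varepsilon>0$ be small and put $H=X^\eta$. Because $u$ is slow, Lemma~\ref{lem:blocks} partitions the primes in $(X,2X]$ into $O(X^{1-\eta+\varepsilon})$ blocks.

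Fix a block with least element $q$, and set
\[
Y=q,\qquad g(s)=f(u_q+s).
\]
For complex $|s|\leq q$, we have $g(s)=O(X^{d(1+\varepsilon)})$, uniformly in the block. Thus~\eqref{eq:gbound} holds if $d(1+\varepsilon)<B$ and $X$ is large. Each exceptional prime $p$ in the block gives a point
\[
(u_p-u_q,\ p-q)\in T,
\]
and different primes give different points. By Corollary~\ref{cor:box}, all but $O(X^{\eta/2+\varepsilon})$ of these points lie on at most $D$ lines.

We claim that each line contains $O(1)$ of them. Suppose that a line contains the points of two exceptional primes $p'<p''$ of the block, and put
\[
a=u_{p''}-u_{p'},\qquad b=p''-p',\qquad c=bu_{p'}-ap'.
\]
Then $0<b\leq H<X$, $|a|\leq2H$ and $c=O(X^3)$. Every prime $p$ of the block whose point is on the line satisfies $b(u_p-u_{p'})=a(p-p')$, that is,
\begin{equation}\label{eq:line}
bu_p=ap+c.
\end{equation}
Since $p>X>b$, this implies $u_p\equiv c/b\pmod p$. As $p'$ is exceptional, $c/b$ is not a root of $f$. Hence $b^df(c/b)$ is a nonzero integer of size $O(X^{3d})$. By~\eqref{eq:cong} and~\eqref{eq:line}, it is divisible by every exceptional prime on the line. Such an integer has $O(1)$ prime factors exceeding $X$, which proves the claim.

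Each block therefore contains $O(X^{\eta/2+\varepsilon})$ exceptional primes, and the total in $(X,2X]$ is $O(X^{1-\eta/2+2\varepsilon})$. Since $\eta/2>1/(4d)$, the result follows on taking $\varepsilon$ small enough.
\end{proof}

For slow sequences, this answers Question~\ref{q:small} affirmatively.

\begin{corollary}\label{cor:small}
Let $u$ be slow, with $|u_p|\to\infty$ and $u_p=o(p)$. If $f\in\ZZ[x]$ has degree $d\geq1$, then~\eqref{eq:cong} holds for only $O(X^{1-1/(4d)})$ primes $p\leq X$. In particular, $u$ is transcendental.
\end{corollary}

\begin{proof}
Let $c/b$ be a rational root of $f$. For large $p$, we have $0<|bu_p-c|<p$, so that $u_p\not\equiv c/b\pmod p$. The bound now follows from Theorem~\ref{thm:main}, and it is $o(\pi(X))$. A nonzero constant polynomial satisfies~\eqref{eq:cong} for only finitely many $p$, so $u$ is transcendental.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pi}]
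The sequence $\pi(p)$ is slow by Example~\ref{ex:slow}. It tends to infinity and is $O(p/\log p)$, so Corollary~\ref{cor:small} applies.
\end{proof}

\begin{example}
Theorem~\ref{thm:main} also applies to sequences larger than $p$. Let $u_p$ be the number of pairs of positive integers with product at most $p$. This sequence is slow by Example~\ref{ex:slow}, and Dirichlet's formula reads
\[
u_p=p\log p+(2\gamma-1)p+O(\sqrt p),
\]
where $\gamma$ is Euler's constant. Fix a rational number $c/b$. If $bu_p-c=mp$ with $m\in\ZZ$, then $\log p=m/b-2\gamma+1+O(p^{-1/2})$. For $X<p\leq2X$, there are $O(1)$ possible values of $m$, and each confines $p$ to an interval of length $O(\sqrt X)$. It follows that $u$ is transcendental.
\end{example}

If we disregard sets of primes of density zero, Theorem~\ref{thm:main} amounts to a classification.

\begin{corollary}
Let $u$ be slow. There is a nonzero $f\in\ZZ[x]$ satisfying~\eqref{eq:cong} on a set of primes of density one if and only if there is a finite set $\Xi\subset\QQ$ such that, on a set of primes of density one, $u_p$ is congruent modulo $p$ to an element of $\Xi$.
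\end{corollary}

\begin{proof}
Given $f$, let $\Xi$ be its set of rational roots and apply Theorem~\ref{thm:main}. Given $\Xi$, let $f$ be any nonzero integer polynomial vanishing on $\Xi$.
\end{proof}

\section{Integer parts of multiples of primes}\label{sec:beatty}

Every real number $\alpha$ gives an element $\fl{\alpha p}$ of $\cA$. This short section shows that irrationality of the former is equivalent to transcendence of the latter.

\begin{proposition}\label{prop:beatty}
For a real number $\alpha$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ is rational.
\item[(b)] The sequence $\fl{\alpha p}$ is algebraic.
\item[(c)] For some nonzero $f\in\ZZ[x]$, the primes $p$ dividing $f(\fl{\alpha p})$ have positive upper density.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\alpha=a/b$ with $b\geq1$, then $b\fl{\alpha p}+j=ap$ for some $0\leq j<b$. Hence (b) holds with the polynomial $\prod_{j=0}^{b-1}(bx+j)$. Clearly, (b) implies (c).

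Assume (c). The sequence $\fl{\alpha p}$ is monotone and $O(p)$, hence slow. By Theorem~\ref{thm:main}, there is a rational number $c/b$, with $b\geq1$, such that $p$ divides $b\fl{\alpha p}-c$ for infinitely many $p$. For each of these primes, $b\alpha$ is within $(b+|c|)/p$ of an integer. Therefore $b\alpha$ is an integer.
\end{proof}

\begin{remark}
Taking $\alpha=1/b$ shows that the hypothesis $u_p=o(p)$ in Corollary~\ref{cor:small} cannot be weakened to $|u_p|\leq\delta p$ for any fixed $\delta>0$.
\end{remark}

\section{Algebraic independence}\label{sec:indep}

To prove Theorem~\ref{thm:indep}, we let the polynomial $f$ change with $p$, provided that it changes rarely. Its rational roots may then be as large as a power of $p$, so the size argument of Corollary~\ref{cor:small} no longer excludes them. Instead, we show that few of the points $(\pi(p),p)$ can lie on a line, using the upper bound sieve for prime pairs. Sieve bounds were used in a similar way by Schlage-Puchta~\cite{SP} to exclude polynomial relations among gaps between primes. We need the following form; see~\cite[Section~3.4]{MV}.

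\begin{theorem}[Brun, Selberg]\label{thm:sieve}
Let $h$ be a positive integer and $H\geq2$. In any interval of length $H$, the number of primes $p$ for which $p+h$ is also prime is
\[
O\Bigl(\frac{h}{\phi(h)}\,\frac{H}{(\log H)^2}\Bigr),
\]
where $\phi$ is Euler's function and the implied constant is absolute.
\end{theorem}

\begin{proposition}\label{prop:moving}
Let $A\geq0$ and $\delta>0$. For each prime $p$, let $f_p\in\ZZ[x]$ have degree at most $d$ and coefficients of size $O(p^A)$. Suppose that $f_{p_{n+1}}\neq f_{p_n}$ for only $O(X^{1-\delta})$ indices $n$ with $p_{n+1}\leq X$. Then the number of primes $p\leq X$ such that $f_p$ is not the zero polynomial and $p\mid f_p(\pi(p))$ is
\[
O\Bigl(\frac{X(\log\log X)^{1/2}}{(\log X)^{3/2}}\Bigr).
\]
\end{proposition}

\begin{proof}
It again suffices to count in $(X,2X]$ for large $X$. Put $B=A+d+2$, choose $\eta<\delta$ satisfying~\eqref{eq:eta}, and let $H=X^\eta$. Partition the primes in $(X,2X]$ into blocks so that each block lies in an interval of length $H$ and $f_p$ is the same polynomial throughout the block. This can be done with $O(X/H+X^{1-\delta})=O(X/H)$ blocks.

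Consider a block of $L$ primes with least element $q$ and $f_q\neq0$. The polynomial $g(s)=f_q(\pi(q)+s)$ is $O(q^{A+d})$ for $|s|\leq q$, so it satisfies~\eqref{eq:gbound} with $Y=q$. Each prime of the block that we are counting gives a point
\[
(\pi(p)-\pi(q),\ p-q)\in T.
\]
By Corollary~\ref{cor:box}, all but $O(H^{2/3})$ of these points lie on $O(1)$ lines.

Let $q_1<\dots<q_k$, with $k\geq2$, be the primes of the block whose points lie on one such line. Both coordinates increase strictly with the prime. Hence there is a number $\lambda>0$ such that
\[
q_{i+1}-q_i=\lambda j_i,\qquad j_i=\pi(q_{i+1})-\pi(q_i),
\]
for $1\leq i<k$. Let $J\geq1$. The $j_i$ sum to at most $L$, so at most $L/J$ of them exceed $J$. If a value $j\leq J$ occurs, then $h=\lambda j$ is a positive integer not exceeding $H$. For every $i$ with $j_i=j$, both $q_i$ and $q_i+h$ are prime. Since $h/\phi(h)=O(\log\log X)$, Theorem~\ref{thm:sieve} gives
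\[
k=O\Bigl(1+\frac LJ+\frac{JH\log\log X}{(\log X)^2}\Bigr).
\]

The numbers $L$ add up to $O(X/\log X)$. Summing over lines and blocks, we obtain the bound
\[
O\Bigl(\frac{X}{H^{1/3}}+\frac{X}{J\log X}+\frac{JX\log\log X}{(\log X)^2}\Bigr).
\]
The choice $J=(\log X/\log\log X)^{1/2}$ completes the proof.
\end{proof}

It remains to check that the polynomials $f_p$ arising from Theorem~\ref{thm:indep} are rarely zero. This is a statement about integers and involves no congruences.

\begin{lemma}\label{lem:floors}
Let $r\geq0$ and $0<\alpha_1<\dots<\alpha_r<1$, and let $G\in\ZZ[y_0,\dots,y_r]$ be nonzero. There is a $\delta>0$ such that
\[
G\bigl(\fl{\log n},\fl{n^{\alpha_1}},\dots,\fl{n^{\alpha_r}}\bigr)=0
\]
for only $O(X^{1-\delta})$ integers $n\in(X,2X]$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, there are no solutions once $X$ is large. Let $r\geq1$ and put $\alpha_0=0$. Let $G_0(y_0,\dots,y_{r-1})$ be the leading coefficient of $G$ as a polynomial in $y_r$. By the induction hypothesis, we may discard those $n$ at which $G_0$ vanishes.

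Split $(X,2X]$ into $O(X^{\alpha_{r-1}})$ intervals on each of which the first $r$ arguments of $G$ are constant. On an interval where $G_0$ does not vanish, at most $\deg G$ values of $\fl{n^{\alpha_r}}$ give a solution. Each value is taken by $O(X^{1-\alpha_r})$ integers $n$. This leaves $O(X^{1-(\alpha_r-\alpha_{r-1})})$ solutions in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Adding an unused variable if necessary, we may assume that $r\geq1$. Put
\[
f_p(x)=F\bigl(x,\fl{\log p},\fl{p^{\alpha_1}},\dots,\fl{p^{\alpha_r}}\bigr).
\]
These polynomials have bounded degree and coefficients of size $O(p^{\deg F})$. They change $O(X^{\alpha_r})$ times as $p$ runs through the primes up to $X$. By Proposition~\ref{prop:moving}, the primes with $f_p\neq0$ and $p\mid f_p(\pi(p))$ have density zero. Finally, apply Lemma~\ref{lem:floors} to a nonzero coefficient of $F$, viewed as a polynomial in $x$. It shows that the primes with $f_p=0$ have density zero as well.
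\end{proof}

\end{document}
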